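\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The critical distortion for tug-of-war on ellipsoids]{The Critical Distortion for H\"older Regularity of Tug-of-War on Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Dynamic programming principle, Harnack inequality, local H\"older estimates, tug-of-war, ellipsoid process, infinity Laplacian, equations in non-divergence form.}
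\subjclass[2020]{35B65, 35J70, 35J94, 60J10, 91A15}

\begin{abstract}
We study tug-of-war games in which the token moves inside an ellipsoid that depends measurably on its position. We show that the ellipticity ratio $5+2\sqrt6$ is the exact threshold for a regularity theory valid in all dimensions. Below it, solutions to the dynamic programming principle satisfy Harnack's inequality and an asymptotic H\"older estimate, with constants that are independent of the dimension and stay bounded as the noise vanishes. Above it, in every sufficiently high dimension, there is no a priori modulus of continuity at all. The same dichotomy holds for non-divergence form equations that are elliptic only in the direction of the gradient, where the threshold is the effective dimension $3$. The measure estimate behind the Krylov--Safonov theorem already fails above the effective dimension $2$, and the proof does not use it.
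\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By the theorem of Krylov and Safonov \cite{KS}, solutions of uniformly elliptic equations in non-divergence form are H\"older continuous, however rough the coefficients and however large the ellipticity ratio. The corresponding question for discrete processes was taken up by Arroyo and Parviainen \cite{AP}. They considered a random walk whose step from $x$ is uniformly distributed in an ellipsoid $E_x$, and proved an asymptotic H\"older estimate by coupling, provided that the ellipticity ratio is below $(n+1)/(n-1)$. Their declared motivation was a method general enough to cover also the tug-of-war games of \cite{PSSW,PS,MPR}.

For the random walk, the restriction on the ratio turned out to be unnecessary. Arroyo, Blanc and Parviainen \cite{ABP1,ABP2} developed a discrete Krylov--Safonov theory which allows any ratio, and which covers games as well. It requires a fixed amount of full-dimensional noise, and its constants depend on that amount. The related results of De Silva and Savin \cite{DS} and of Imbert and Silvestre \cite{IS} also need ellipticity in all directions, above a small scale in the first case and where the gradient is large in the second. None of these works applies to tug-of-war itself.

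In this paper we treat tug-of-war on measurable ellipsoids, with little or no noise. Such games were introduced for continuously varying sets of moves by G\'omez and Rossi \cite{GR}. The associated equation is the anisotropic infinity Laplace equation
\begin{equation}\label{infty}
\big\langle D^2u\,A(x)Du,\,A(x)Du\big\rangle=0.
\end{equation}
Its coefficient matrix has rank one, but it is elliptic in the direction of the gradient. For equations in divergence form, coercivity in that direction is all that the De Giorgi--Nash--Moser theory needs \cite{Se}. When $A$ is the identity, Harnack's inequality for \eqref{infty} is well known \cite{LM}. One might therefore expect the ellipticity ratio to be irrelevant here as well.

Our main result, Theorem \ref{MAIN}, shows that for the game a bound on the ratio is really necessary, and it identifies the optimal dimension-free bound as $5+2\sqrt6\approx9.9$. This is larger than the bound $3+2\sqrt2$ reached by the classical comparison with powers of the distance. Between these two values Harnack's inequality holds for solutions, although in high dimensions the weak Harnack inequality for supersolutions is false. Thus the positive part cannot be obtained by the method of Krylov and Safonov.

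The paper is organized as follows. The rest of this section contains the statements and the idea of the proofs, and Section \ref{sec:prelim} collects two geometric facts. In Section \ref{sec:barrier} we prove the barrier estimate, which is the only consequence of the equation needed below the threshold. The cases below and above the threshold are treated in Sections \ref{sec:below} and \ref{sec:above}, respectively. Section \ref{sec:examples} contains examples.

\subsection{Statement of the main result}

For $0<\lambda\leq\Lambda<\infty$, let $\A(\lambda,\Lambda)$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\lambda,\Lambda]$. Following \cite{AP}, we call $\Lambda/\lambda$ the \emph{distortion}. Let $\Omega\subset\R^n$ be open, $n\geq2$, and let $A:\Omega\to\A(\lambda,\Lambda)$ be Borel. Given $\eps>0$, put
\[
E_x:=x+\eps A(x)^{1/2}B_1,
\]
where $B_1$ is the open unit ball. For $\beta\in[0,1]$ we consider the \emph{dynamic programming principle} (DPP)
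\begin{equation}\label{DPP}
u(x)=Tu(x):=\frac{1-\beta}{2}\Big(\sup_{E_x}u+\inf_{E_x}u\Big)+\beta\fint_{E_x}u(y)\,dy .
\end{equation}
A \emph{solution in $\Omega$} is a locally bounded Borel function on $\R^n$ satisfying \eqref{DPP} at every $x\in\Omega$. The case $\beta=1$ is the ellipsoid process of \cite{AP}, and $\beta=0$ is tug-of-war without noise.

\begin{theorem}\label{MAIN}
\textup{(a)} Let $\Lambda/\lambda<5+2\sqrt6$. There are $C,\alpha,\beta_0>0$, depending only on $\Lambda/\lambda$, such that for all $n\geq2$, $\eps>0$ and $\beta\in[0,\beta_0]$, every solution to \eqref{DPP} in $B_{2r}(x_0)$ satisfies
\begin{equation}\label{holder}
|u(x)-u(z)|\leq C\Big(\frac{|x-z|+\sqrt\lambda\,\eps}{r}\Big)^{\alpha}\osc_{B_{2r}(x_0)}u
\qquad\text{for }x,z\in B_r(x_0).
\end{equation}
If in addition $u\geq0$ in $B_{2r}(x_0)$ and $C\sqrt\lambda\,\eps\leq r$, then
\begin{equation}\label{harnack}
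\sup_{B_r(x_0)}u\leq C\inf_{B_r(x_0)}u .
\end{equation}

\textup{(b)} Let $\Lambda/\lambda>5+2\sqrt6$. There is $n_0=n_0(\Lambda/\lambda)$ such that for every $n\geq n_0$ and $\eta\in(0,1)$ there exist a Borel map $A:B_1\to\A(\lambda,\Lambda)$, a Lipschitz function $F:\R^n\to[0,1]$ and a point $z\in B_\eta$ with the following property. For all sufficiently small $\eps>0$ and $\beta\geq0$, there is a solution $u:\R^n\to[0,1]$ to \eqref{DPP} in $B_1$ with $u=F$ outside $B_1$, and every such solution satisfies
\begin{equation}\label{jump}
u(0)\leq\eta,\qquad u(z)\geq1-\eta .
\end{equation}
All the ellipsoids can be taken congruent to each other.
\end{theorem}

In (b) the dimension is fixed before $\eta$. So in that dimension no estimate of the form \eqref{holder} holds, with any modulus of continuity, and \eqref{harnack} fails as well.

The result has a counterpart for partial differential equations. Consider an equation $\trace\{aD^2u\}=0$, where the matrix $a\neq0$ is positive semidefinite and satisfies
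\begin{equation}\label{effective}
\trace\{a\}\,|p|^2\leq N\,\langle ap,p\rangle
\end{equation}
for $p=Du$. We call $N\geq1$ the \emph{effective dimension}, by analogy with the radial quantity of Meyers and Serrin \cite{MS}. It equals $n$ for the Laplacian and $1$ for the infinity Laplacian.

As usual for measurable coefficients, we work with a class of viscosity solutions. A function $u\in C(\Omega)$ belongs to $\overline\cS(N)$ if, whenever $\phi\in C^2$ touches $u$ from below at a point $x$ with $p=D\phi(x)\neq0$, there is a positive semidefinite $a\neq0$ satisfying \eqref{effective} and $\trace\{aD^2\phi(x)\}\leq0$. We write $u\in\cS(N)$ if both $u$ and $-u$ belong to $\overline\cS(N)$.

\begin{theorem}\label{PDE}
\textup{(a)} Let $N<3$. Every $u\in\cS(N)$ in $B_{2r}(x_0)$ satisfies \eqref{holder} with $\eps=0$, and also \eqref{harnack} if $u\geq0$. The constants depend only on $N$.

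\textup{(b)} Let $N>3$. There is $n_0=n_0(N)$ such that for every $n\geq n_0$ and $\eta\in(0,1)$ there are $u\in\cS(N)$ in $B_1$, with $0\leq u\leq1$, and $z\in B_\eta$ for which \eqref{jump} holds.
\end{theorem}

The two theorems are linked by the formula
\begin{equation}\label{N}
N=\frac{(\Lambda+\lambda)^2}{4\Lambda\lambda},
\end{equation}
under which $\cS(N)$ is precisely the viscosity class of \eqref{infty}, see Remark \ref{rankone}. The distortion $5+2\sqrt6$ corresponds to $N=3$, and $3+2\sqrt2$ to $N=2$.

We do not decide the borderline case $N=3$. Nor do we find the threshold in a given dimension. We prove that it is at least $3$, that it is finite for $n\geq3$ (Section \ref{sec:low}), and that it tends to $3$ as $n\to\infty$.

\subsection{The game and heuristic idea of the proof}

When the token is at $x$, with probability $\beta$ it moves to a random point of $E_x$. Otherwise a fair coin is tossed, and the winner moves it to any point of $E_x$. Once it leaves $\Omega$, one player pays the other the value of $F$ at its position. Conditioning on the first round leads to \eqref{DPP}. For small $\beta$, the token essentially performs a martingale along the direction $A(x)Du$, whose angle with the gradient is at most $\arccos N^{-1/2}$.

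To explain part (a), suppose that $u(x)$ is close to the local infimum of $u$, and that $u(z)$ is close to the local supremum at a nearby point $z$. We pass to a scale that is smaller by a factor $\delta$, using two kinds of moves. If we may choose the new location freely, we can descend from $x$ to a point where the distance to the local infimum has been multiplied by about $\delta$. If the location is prescribed, a radial barrier produces a point there at which the distance to the local supremum has been multiplied by at most about $\delta^{2-N}$. We let the two points take turns, one choosing the location and the other following it. After two turns both distances have been multiplied by about $\delta^{3-N}$. If $N<3$, the points therefore meet while their values hardly change, and so $u(z)-u(x)$ was small from the start.

For part (b), we construct a supersolution which is small at the origin and equals $1$ outside a thin neighborhood $L$ of a network of segments. Each segment is the bottom of a valley. The equation limits the steepness of the walls of a valley in terms of the slope of its bottom. We cut slightly steeper side valleys into the walls, and repeat this many times. In high dimensions the resulting set $L$ behaves like a set of dimension $n/(N-1)$. If $N>3$, this is less than $n/2$, and so $L$ is disjoint from some of its arbitrarily small translates. Such a translate carries a subsolution which is close to $1$ near the origin, and a solution is trapped between the two.

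\section{Preliminaries and notation}\label{sec:prelim}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. Whenever the DPP is discussed, $N$ is given by \eqref{N}. The operator $T$ is monotone and satisfies $T(au+b)=aTu+b$ for all $a,b\in\R$. In particular, $au+b$ is a solution whenever $u$ is. The same is true in the class $\cS(N)$.

The first part of the next lemma is Kantorovich's inequality.

\begin{lemma}\label{angle}
Let $N$ be given by \eqref{N} and let $\nu$ be a unit vector. Then $|A\nu|^2\leq N\langle A\nu,\nu\rangle^2$ for every $A\in\A(\lambda,\Lambda)$. Conversely, if $\xi$ is a unit vector with $\xi\cdot\nu\geq N^{-1/2}$, there is a matrix $A$ with eigenvalues $\Lambda,\lambda,\dots,\lambda$ such that $A\nu$ is a positive multiple of $\xi$. It can be chosen as a Borel function of $(\nu,\xi)$.
\end{lemma}

\begin{proof}
Put $t=\langle A\nu,\nu\rangle$. Since $(\Lambda I-A)(A-\lambda I)\geq0$,
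\[
|A\nu|^2\leq(\Lambda+\lambda)t-\Lambda\lambda\leq Nt^2 .
\]
The first inequality is an equality if $A$ has no eigenvalues other than $\lambda$ and $\Lambda$. The second is an equality if $t=2\Lambda\lambda/(\Lambda+\lambda)$.

For the converse take $A=\lambda I+(\Lambda-\lambda)f\otimes f$. If $\xi=\nu$, let $f=\nu$. Otherwise rotate the unit vector $f$ from $\nu$ towards $\xi$ through a right angle. Then $t$ decreases from $\Lambda$ to $\lambda$, so the angle between $\nu$ and $A\nu$ takes every value in $[0,\arccos N^{-1/2}]$. Choose the first $f$ for which $A\nu$ is parallel to $\xi$.
\end{proof}

\begin{remark}\label{rankone}
In the definition of $\overline\cS(N)$ one may require $a$ to have rank one, by the following argument from \cite{SZ}. Write $a=\sum_i\xi_i\otimes\xi_i$ with linearly independent $\xi_i$, and put $G(\xi)=N(\xi\cdot p)^2-|\xi|^2|p|^2$. Then \eqref{effective} says that $\sum_iG(\xi_i)\geq0$. If $G(\xi_i)<0<G(\xi_j)$, a rotation of the pair $(\xi_i,\xi_j)$ preserves $a$ and makes one of the two values zero. After finitely many rotations $G(\xi_i)\geq0$ for all $i$, and one of these vectors has $\langle D^2\phi\,\xi_i,\xi_i\rangle\leq0$. By Lemma \ref{angle}, $\cS(N)$ is thus the class of continuous viscosity solutions of
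\[
\min_{A\in\A(\lambda,\Lambda)}\langle D^2u\,ADu,ADu\rangle\leq0\leq\max_{A\in\A(\lambda,\Lambda)}\langle D^2u\,ADu,ADu\rangle .
\]
\end{remark}

We also need efficient coverings of the sphere. Much sharper bounds are known \cite{Ro}.

\begin{lemma}\label{net}
For $c\in(0,1)$, let $D=D(n,c)$ be the least cardinality of a set $\Sigma$ of unit vectors in $\R^{n-1}$ such that $\max_{\zeta\in\Sigma}q\cdot\zeta\geq c|q|$ for all $q\in\R^{n-1}$. Then
\[
\limsup_{n\to\infty}D^{1/n}\leq(1-c^2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $c<c'<1$, and take a $(c'-c)$-net of the sphere with at most $(3/(c'-c))^n$ points. For a unit vector $q$, the cap $\{\zeta:q\cdot\zeta\geq c'\}$ has normalized measure $\mu=(1-c'^2)^{n/2+o(n)}$. The probability that $m$ independent uniform points miss it is at most $e^{-\mu m}$. If $m>n\mu^{-1}\log(3/(c'-c))$, then with positive probability they meet the caps around all points of the net, and in that case they form an admissible set $\Sigma$. Let $n\to\infty$ and then $c'\to c$.
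\end{proof}

\section{The barrier method for asymptotic regularity}\label{sec:barrier}

In this section and the next we assume that $N<3$, and we fix $\gamma\in(0,1)$ with $\gamma>N-2$. Replacing $\eps$ by $\sqrt\lambda\,\eps$ and $A$ by $A/\lambda$, we also assume that $\lambda=1$. Then
\[
B_\eps(x)\subset E_x\subset B_{\sqrt\Lambda\,\eps}(x).
\]
All constants depend only on $\gamma$ and $\Lambda$, or on $\gamma$ and $N$ in the case of $\cS(N)$. In particular, they do not depend on $n$.

\subsection{The comparison function}

Fix $y\in\R^n$ and let $\psi(x)=|x-y|^{-\gamma}$. With $d=|x-y|$ and $\nu=(x-y)/d$, we have
\begin{equation}\label{hessian}
D^2\psi(x)=\gamma d^{-\gamma-2}\big((\gamma+2)\,\nu\otimes\nu-I\big).
\end{equation}

\begin{lemma}\label{sub}
There are $\beta_0\in(0,\frac12]$, $C_0\geq4\sqrt\Lambda$ and $c_0>0$ such that
\[
T\psi(x)\geq\psi(x)+c_0\eps^2d^{-\gamma-2}
\]
whenever $\beta\leq\beta_0$ and $d\geq C_0\eps$.
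\end{lemma}

\begin{proof}
Let $|h|\leq\sqrt\Lambda\,\eps\leq d/4$. Taylor's formula along a line and \eqref{hessian} give
\begin{equation}\label{taylor}
\psi(x+h)+\psi(x-h)-2\psi(x)\geq\gamma d^{-\gamma-2}\Big[(\gamma+2)(h\cdot\nu)^2-|h|^2-\frac{C\eps^3}{d}\Big].
\end{equation}
Choose $h$ so that $x+h$ minimizes $\psi$ over $\overline{E_x}$. Then $\sup_{E_x}\psi+\inf_{E_x}\psi\geq\psi(x+h)+\psi(x-h)$. The outer normal to $E_x$ at $x+h$ is $\nu'=(x+h-y)/|x+h-y|$, and hence
\[
h=\eps\,\frac{A(x)\nu'}{\langle A(x)\nu',\nu'\rangle^{1/2}}.
\]
Thus $(h\cdot\nu')^2\geq\eps^2$, and $|h|^2\leq N(h\cdot\nu')^2$ by Lemma \ref{angle}. Since $|\nu-\nu'|\leq2\sqrt\Lambda\,\eps/d$, the bracket in \eqref{taylor} is at least $(\gamma+2-N)\eps^2-C\eps^3/d$ for this $h$. For an arbitrary $h$ it is at least $-\Lambda\eps^2-C\eps^3/d$, which we use for the mean value over the symmetric set $E_x$. Altogether,
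\[
T\psi(x)-\psi(x)\geq\frac\gamma2\,\eps^2d^{-\gamma-2}\Big[(1-\beta)(\gamma+2-N)-\beta\Lambda-\frac{C\eps}{d}\Big],
\]
and the claim follows.
\end{proof}

\subsection{Statement of the key inequality}

We treat both settings at once. Until the end of Section \ref{sec:below}, a \emph{solution} is either a solution to \eqref{DPP} with $\beta\leq\beta_0$, in which case we put $\eps_0=C_0\eps$, or a function in $\cS(N)$, in which case we put $\eps_0=0$. Radii denoted by $R$ are always positive.

\begin{lemma}\label{key}
There is $C_1\geq1$ with the following property. Let $R\geq\eps_0$, and let $w$ be a nonnegative solution in $B_{4R}(x)$. If $|y-x|\leq R$, $0\leq r\leq R$ and $\max\{r,\eps_0\}>0$, then
\begin{equation}\label{doubling}
\inf_{\overline{B}_r(y)}w\leq C_1\Big(\frac{R}{\max\{r,\eps_0\}}\Big)^\gamma w(x).
\end{equation}
\end{lemma}

Here $w$ only needs to be nonnegative in $B_{4R}(x)$, and $\overline B_0(y)=\{y\}$.

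\begin{proof}
First let $r\geq\eps_0$, and put $m=\inf_{B_r(y)}w$. We may assume that $m>0$ and $|x-y|\geq r$. Define
\[
b=m\,(r/2)^\gamma\big(\psi-(2R)^{-\gamma}\big),\qquad U=B_{2R}(y)\setminus B_r(y).
\]
We claim that $b\leq w$ in $U$.

In the case of the DPP, let $U'$ be the union of the ellipsoids centered in $U$. Then $U'\subset B_{4R}(x)\setminus B_{r/2}(y)$. On $U'\setminus U$ we have either $b\leq m\leq w$ or $b\leq0\leq w$. Suppose that $S=\sup_{U'}(b-w)>0$. By Lemma \ref{sub} there is $c>0$ such that $b-w\leq Tb-Tw-c\leq S-c$ in $U$, which contradicts the definition of $S$.

In the case of $\cS(N)$, we have $b\leq w$ on $\partial U$. If the claim fails, then $b$ minus a constant touches $w$ from below inside $U$. This is impossible, because $Db$ is a nonzero multiple of $\nu$, and \eqref{effective} and \eqref{hessian} give $\trace\{aD^2\psi\}>0$.

The claim yields $w(x)\geq m\,2^{-\gamma}(1-2^{-\gamma})(r/R)^\gamma$, which proves \eqref{doubling} for $r\geq\eps_0$.

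If $r<\eps_0$, we are in the case of the DPP. For $x'\in B_{\eps_0}(y)$ and $|x''-x'|<\eps$,
\[
w(x')\geq\frac{1-\beta}{2}\sup_{E_{x'}}w\geq\frac14\,w(x'').
\]
Iterating along a segment gives $w(y)\leq4^{C_0+1}\inf_{B_{\eps_0}(y)}w$, and we conclude by the first part with $r=\eps_0$.
\end{proof}

\section{Case $\Lambda/\lambda<5+2\sqrt6$}\label{sec:below}

From now on the equation enters only through Lemma \ref{key}. For a solution $u$, set
\[
\omega^-(x,R)=u(x)-\inf_{B_{4R}(x)}u,\qquad \omega^+(z,R)=\sup_{B_{4R}(z)}u-u(z).
\]

\subsection{The alternating argument}

The following proposition is the core of the proof. The descent in its first step is a discrete form of Ekeland's variational principle \cite{Ek}.

\begin{proposition}\label{gap}
There is $C_2\geq1$ such that, if $R\geq\eps_0$, $|x-z|\leq R/2$, and $u$ is a bounded solution in $B_{4R}(x)\cup B_{4R}(z)$, then
\[
u(z)-u(x)\leq C_2\max\{\omega^-(x,R),\,\omega^+(z,R)\}.
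\]
\end{proposition}

\begin{proof}
Let $\delta=1/(8m)$ with $m$ a positive integer, and put $P=2C_1(2/\delta)^\gamma$. Since $\gamma<1$, we can fix $m$ so large that
\begin{equation}\label{gain}
8\delta P\leq\tfrac12 .
\end{equation}
Call $(x,z,R,\eta_1,\eta_2)$ \emph{admissible} if $R\geq\eps_0$, $|x-z|\leq R/2$, $\eta_1,\eta_2>0$, and
\[
\omega^-(x,R)\leq\eta_1,\qquad\omega^+(z,R)\leq\eta_2 .
\]
Suppose that we have an admissible tuple with $\delta R\geq\eps_0$.

\emph{Step 1: $x$ descends.} Starting from $x_0=x$, choose $x_{i+1}\in B_{4\delta R}(x_i)$ with $u(x_{i+1})<u(x_i)-\eta_1/m$, for as long as this is possible. One cannot make $m$ steps, since then $|x_m-x|<R/2$ and $u(x_m)<u(x)-\eta_1$. The last point $x'$ therefore satisfies
\[
|x'-x|\leq R/2,\qquad u(x')\leq u(x),\qquad\omega^-(x',\delta R)\leq\eta_1/m=8\delta\eta_1 .
\]

\emph{Step 2: $z$ follows.} Let $w=\sup_{B_{4R}(z)}u-u$. We have $|x'-z|\leq R$, so Lemma \ref{key}, with center $z$, $y=x'$ and $r=\delta R/2$, provides a point $z'$ with
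\[
|z'-x'|\leq\delta R/2,\qquad w(z')\leq P\eta_2 .
\]
Since $B_{4\delta R}(z')\subset B_{4R}(z)$, it follows that $\omega^+(z',\delta R)\leq P\eta_2$ and $u(z)\leq u(z')+P\eta_2$. Hence $(x',z',\delta R,8\delta\eta_1,P\eta_2)$ is admissible, and
\begin{equation}\label{loss}
u(z)-u(x)\leq u(z')-u(x')+P\eta_2 .
\end{equation}

\emph{Step 3: alternation.} Applying Steps 1 and 2 to $-u$, we get a second move, in which $z$ ascends and $x$ follows. It replaces $(\eta_1,\eta_2)$ by $(P\eta_1,8\delta\eta_2)$, and the error in \eqref{loss} is $P\eta_1$.

Start with $\eta_1=\eta_2=\eta$, any number larger than the maximum in the statement, and use the two moves alternately. The balls involved are nested. By \eqref{gain}, each pair of moves divides both $\eta_1$ and $\eta_2$ by at least $2$. Thus $\eta_1,\eta_2\leq P\eta$ throughout, and the sum of all errors in \eqref{loss} is at most $2(P+1)\eta$.

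If $\eps_0=0$, the two points converge to a common point of the domain, and the difference of their values tends to $0$ by continuity. If $\eps_0>0$, we stop at the first tuple $(\bar x,\bar z,\bar R,\bar\eta_1,\bar\eta_2)$ with $\delta\bar R<\eps_0$. Lemma \ref{key}, applied to $u-\inf_{B_{4\bar R}(\bar x)}u$ with $y=\bar z$ and $r=0$, gives
\[
u(\bar z)-u(\bar x)\leq C_1\delta^{-\gamma}\bar\eta_1\leq P^2\eta .
\]
In both cases $u(z)-u(x)\leq(P^2+2P+2)\eta$.
\end{proof}

\subsection{The Harnack and H\"older estimates}

We combine Proposition \ref{gap} with the growth bound \eqref{doubling} by an iteration of the kind used in \cite{LPS}.

\begin{proof}[Proof of Theorems \ref{MAIN}\,\textup{(a)} and \ref{PDE}\,\textup{(a)}]
Let $R\geq\eps_0$, and let $u$ be a nonnegative solution in $B_{16R}(x)$. We first show that
\begin{equation}\label{local}
\sup_{B_R(x)}u\leq Cu(x).
\end{equation}
Fix $m>u(x)$. Let $z\in B_{2R}(x)$, and let $\rho>0$ satisfy $\eps_0\leq\rho\leq R$. Lemma \ref{key}, used with the radius $4R$, gives a point $y\in\overline B_{\rho/2}(z)$ with $u(y)\leq8C_1(R/\rho)^\gamma m$. As $\omega^-(y,\rho)\leq u(y)$, Proposition \ref{gap} implies that
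\begin{equation}\label{pre}
u(z)\leq C_3(R/\rho)^\gamma m+C_2\,\omega^+(z,\rho),\qquad C_3=8C_1(1+C_2).
\end{equation}
If $u(z)\geq2C_3m$, define $\rho(z)\leq R$ by $2C_3(R/\rho(z))^\gamma m=u(z)$. Then $\rho(z)\geq\eps_0$. Indeed, when $\eps_0>0$, Lemma \ref{key} with $r=0$ gives $u(z)\leq4C_1(R/\eps_0)^\gamma m$. So \eqref{pre} applies with $\rho=\rho(z)$, and there is $z'\in B_{4\rho(z)}(z)$ with
\[
u(z')\geq\Big(1+\frac1{3C_2}\Big)u(z).
\]
Suppose now that $u(z_0)\geq Cm$ for some $z_0\in B_R(x)$, and repeat this step. The radii $\rho(z_j)$ decrease geometrically, and $\sum_j4\rho(z_j)<R$ if $C$ is large enough. The points $z_j$ then stay in $B_{2R}(x)$, while $u(z_j)\to\infty$. This contradicts local boundedness. Letting $m\downarrow u(x)$, we obtain \eqref{local}.

For $r\geq16\eps_0$, inequality \eqref{harnack} follows by applying \eqref{local} with $R=r/16$ at most $33$ times along a segment in $B_r(x_0)$. Applying \eqref{harnack} to $u-\inf_{B_{2\rho}(x)}u$, we get
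\[
\osc_{B_\rho(x)}u\leq\Big(1-\frac1C\Big)\osc_{B_{2\rho}(x)}u
\]
for $x\in B_r(x_0)$ and $16\eps_0\leq\rho\leq r/2$. Iteration gives \eqref{holder}.
\end{proof}

\section{Case $\Lambda/\lambda>5+2\sqrt6$}\label{sec:above}

\subsection{A supersolution with a thin sublevel set}

The construction works in every dimension $n\geq2$. It depends on numbers $c\in(0,1)$ and $K\geq1$ with $1+K^2<N$. Let $\Sigma$ and $D$ be as in Lemma \ref{net}, fix $g_0\in(0,1)$, and set
\[
\kappa=\sqrt{1+c^2K^2},\qquad g_j=g_0\kappa^j .
\]
The number $g_j$ will be the slope of the valleys of generation $j$.

\begin{proposition}\label{super}
There is $M>1$, depending only on $c$ and $N/(1+K^2)$, such that the following holds with
\[
\Gamma=14D\,(M\kappa)^{5/4}.
\]
For every integer $k$ with $g_k>2$ there is a locally Lipschitz function $W:\R^n\to[0,\infty)$ with these properties.
\begin{enumerate}
\item[(i)] $W(0)\leq4g_0$.
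\item[(ii)] The set $L=\{W<1\}$ is covered by at most $400\,\Gamma^k$ balls of radius $3/g_k$.
\item[(iii)] There are $r_0>0$, finitely many quadratic polynomials $Q_e$ and vectors $d_e$ with $\langle D^2Q_e\,d_e,d_e\rangle<0$, and a Borel map $x\mapsto e(x)$ on $L\cap B_2$, such that for $e=e(x)$ and $p=DQ_e(x)$,
\begin{gather}
W\leq Q_e\ \text{ in }B_{r_0}(x),\qquad W(x)=Q_e(x),\label{touch}\\
|p|\geq g_0/2,\qquad p\cdot d_e\geq N^{-1/2}\,|p|\,|d_e| .\label{cone}
\end{gather}
\end{enumerate}
\end{proposition}

We prove this in the next three subsections. Throughout, $M\geq8/c^2$.

\subsection{The network}

Let $\sigma$ denote finite words with letters in $\Sigma$. We define unit vectors $\xi_\sigma\in\R^n$ by $\xi_\emptyset=e_1$ and
\begin{equation}\label{children}
\xi_{\sigma\zeta}=\kappa^{-1}\big(\xi_\sigma+cK\,I_\sigma\zeta\big),\qquad\zeta\in\Sigma,
\end{equation}
where $I_\sigma$ is a fixed linear isometry of $\R^{n-1}$ onto $\xi_\sigma^\perp$.

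The network lives in $\R^n\times\R$, and we call the last coordinate the height. Its \emph{vertices} are
\[
V_{-1}=(-3e_1,0),\qquad V_\emptyset=(3e_1,6g_0),\qquad V_\sigma=3M^j(\xi_\sigma,g_j)\quad\text{if }|\sigma|=j\geq1 .
\]
When a word $\sigma$ of length $j$ is understood, $V_i$ denotes the vertex of its initial part of length $i$, for $0\leq i\leq j$. Let $\Delta_\sigma$ be the convex hull of $V_{-1},V_0,\dots,V_j$. All its points have nonnegative height. If $j\geq1$ and $P$ is in the convex hull of $V_{-1},\dots,V_{j-1}$, then $V_j-P=3M^j(\hat\xi,\hat g)$ with
\begin{equation}\label{approx}
|\hat\xi-\xi_\sigma|\leq\frac1M,\qquad\Big(1-\frac2M\Big)g_j\leq\hat g\leq g_j .
\end{equation}
For the empty word, $V_0-V_{-1}=6(\xi_\emptyset,g_0)$.

Let $H_i(P)=(P+V_i)/2$. We identify a string $s=i_1\cdots i_m$ of indices with the homothety $H_{i_1}\circ\dots\circ H_{i_m}$, whose ratio is $2^{-m}$, and we write $|s|=m$. An \emph{edge} is a triple $e=(\sigma,s,i)$ produced by the following two rules.
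\begin{itemize}
\item The root $(\emptyset,\emptyset,-1)$ is an edge.
\item If $(\sigma,s,i)$ is an edge and $|\sigma|=j$, then $(\sigma\zeta,st,i')$ is an edge for every $\zeta\in\Sigma$, every (possibly empty) string $t$ in the two indices $i$ and $j$, and every $i'\in\{i,j\}$. We call it a \emph{child} of $(\sigma,s,i)$.
\end{itemize}
The edge $e=(\sigma,s,i)$, with $|\sigma|=j$, represents the segment $s([V_i,V_j])\subset\Delta_\sigma$, which runs from its \emph{lower end} $s(V_i)$ to its \emph{upper end} $s(V_j)$. Its \emph{rank} is $\varrho(e)=j+|s|$. Geometrically, over every dyadic subinterval of an edge we erect a long thin triangle in each of $D$ directions. The triangles fit together as in Sierpi\'nski's gasket, so that no edge has a loose end.

\begin{lemma}\label{ends}
Each end of an edge $e=(\sigma,s,i)$ either is a vertex, or lies on an edge $e'=(\sigma',s',i')$ with $|\sigma'|\leq|\sigma|$, $|s'|\leq|s|$ and $\varrho(e')<\varrho(e)$.
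\end{lemma}

\begin{proof}
The ends of the root are vertices. The lower end of a child $(\sigma\zeta,st,i')$ lies on its parent $(\sigma,s,i)$, because $t$ maps $[V_i,V_j]$ into itself.

For the upper ends we claim that if $(\sigma,sl,i)$ is an edge, where $l$ is a single index, then $(\sigma,s,l)$ is an edge. We argue by induction on $|\sigma|$, and there is nothing to prove for the root. Consider a child $(\sigma\zeta,st,i')$ of $(\sigma,s,i)$. If $t=t'l$, then $l\in\{i,j\}$, and $(\sigma\zeta,st',l)$ is another child of the same edge. If $t$ is empty and $s=s'l$, then $(\sigma,s',l)$ is an edge by the induction hypothesis, and $(\sigma\zeta,s',l)$ is one of its children. This proves the claim.

Now the upper end of $(\sigma,sl,i)$ is $s\big((V_l+V_j)/2\big)$, which is the midpoint of $(\sigma,s,l)$. The upper end of an edge with an empty string is a vertex.
\end{proof}

\begin{lemma}\label{count}
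The projections to $\R^n$ of all edges with $|\sigma|\leq k$ are covered by at most $400\,\Gamma^k$ sets of diameter at most $1/g_k$.
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $6M^k2^{-m}\leq1/g_k$. Then $m\geq1$ and $2^m\leq12(M\kappa)^k$. Fix $\sigma$ with $|\sigma|=j\leq k$. Every point of an edge $(\sigma,s,i)$ lies in $st([V_i,V_j])$ for arbitrarily long strings $t$ in the indices $i$ and $j$. It therefore lies in $s^*(\Delta_\sigma)$, where $s^*$ consists of the first $m$ indices of $st$. The projection of $s^*(\Delta_\sigma)$ has diameter at most $6M^k2^{-m}\leq1/g_k$.

It remains to count the strings $s^*$. By the rules above, $st=t_0t_1\cdots t_j$, where $t_l$ is a string in the two indices $i_l$ and $l$, with $i_0=-1$ and $i_{l+1}\in\{i_l,l\}$. So $s^*$ is determined by $i_1,\dots,i_j$, by the lengths of its $j+1$ blocks, and by $m$ binary choices. The binomial series gives $\binom{m+j}{j}2^{-m/4}\leq(1-2^{-1/4})^{-j-1}\leq7^{j+1}$. Hence the total number of sets is at most
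\[
\sum_{j=0}^kD^j\,2^j\binom{m+j}{j}2^m\leq14\,(14D)^k\,2^{5m/4}\leq400\,\Gamma^k .\qedhere
\]
\end{proof}

\subsection{The comparison function}

Choose an integer $J\geq1$ and then $\tau>0$ so that
\begin{equation}\label{Jtau}
3M^kg_k^2\,2^{-J}\leq\frac{g_0}{M},\qquad\tau\,(k+J+1)\,2^J\leq\frac{g_0}{M}.
\end{equation}
Let $\cE$ be the finite set of edges with $|\sigma|\leq k$ and $|s|\leq J$. Parametrize $e\in\cE$ affinely as $(y_e(\theta),h_e(\theta))$, with $\theta=0$ at the lower end and $\theta=1$ at the upper end. Put $d_e=y_e(1)-y_e(0)\neq0$, and define
\begin{gather*}
f_e(x,\theta)=h_e(\theta)+\tau\big(\varrho(e)+\theta(1-\theta)\big)+\frac{g_k^2}{4}\,|x-y_e(\theta)|^2,\\
W(x)=\min_{e\in\cE}\ \min_{0\leq\theta\leq1}f_e(x,\theta).
\end{gather*}
The function $W$ is nonnegative and locally Lipschitz. The midpoint of the root gives $W(0)\leq3g_0+\tau/4\leq4g_0$, which is (i). If $f_e(x,\theta)\leq1$ with $\theta\in[0,1]$, then
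\begin{equation}\label{close}
|x-y_e(\theta)|\leq2/g_k<1 .
\end{equation}
Together with Lemma \ref{count}, this proves (ii).

Decreasing $\tau$, we may assume that every $f_e$ is strictly convex in $\theta$. Its minimum over all $\theta\in\R$ is then attained at a point $\theta_e(x)$ which depends affinely on $x$. Thus $Q_e(x)=f_e(x,\theta_e(x))$ is a quadratic polynomial. For $t\in\R$,
\[
Q_e(x+td_e)\leq f_e\big(x+td_e,\theta_e(x)+t\big),
\]
with equality at $t=0$. The right-hand side has second derivative $-2\tau$ in $t$, and so $\langle D^2Q_e\,d_e,d_e\rangle\leq-2\tau$.

Suppose that $|x|\leq2$ and $W(x)=f_e(x,\theta)\leq1$ with $\theta\in[0,1]$. We claim that $0<\theta<1$. By \eqref{close} we have $|y_e(\theta)|<3$, so the corresponding point of $e$ is not a vertex. If it were an end of $e$, then by Lemma \ref{ends} it would lie on an edge $e'\in\cE$ of smaller rank. There the term involving $\tau$ is at most $\tau(\varrho(e)-\frac34)$, while the other two terms are unchanged. This contradicts minimality.

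Consequently $\theta=\theta_e(x)\in(0,1)$ and $W(x)=Q_e(x)$. The set of such pairs $(x,e)$ is compact. Hence there is $r_0>0$, independent of the pair, such that $\theta_e\in(0,1)$ in $B_{r_0}(x)$. This gives \eqref{touch}. We let $e(x)$ be the first minimizing edge in a fixed ordering of $\cE$.

\subsection{The direction of the gradient}

To finish the proof of Proposition \ref{super}, we verify \eqref{cone}. Let $x$, $\theta$ and $e=(\sigma,s,i)$ be as above, with $|\sigma|=j$. Then
\[
p=DQ_e(x)=\frac{g_k^2}{2}\,\big(x-y_e(\theta)\big),\qquad\text{and }|p|\leq g_k\text{ by \eqref{close}}.
\]
The vector from the lower to the upper end of $e$ is $\ell_e(\hat\xi,\hat g)$, where $\ell_e\geq2^{-J}$ and \eqref{approx} holds. The condition $\partial_\theta f_e=0$ reads $p\cdot\hat\xi=\hat g+\tau(1-2\theta)/\ell_e$. By \eqref{Jtau},
\begin{equation}\label{along}
|p\cdot\hat\xi-g_j|\leq\frac{3g_j}{M}.
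\end{equation}
In particular $|p|\geq g_0/2$. Writing $\vartheta=(|p|+3g_j)/M$, we also get
\begin{equation}\label{along2}
|p\cdot\xi_\sigma-g_j|\leq\vartheta .
\end{equation}

Next we use the children of $e$ to bound $|p|$. Assume that $j<k$. The minimizing point $Y=(y_e(\theta),h_e(\theta))$ can be written as $Y=st(P)$, where $P\in[V_i,V_j]$, $t$ is a string in $i$ and $j$, and $|st|=J$. For $\zeta\in\Sigma$, the point $Y'=st(V_{\sigma\zeta})$ is the upper end of the edge $(\sigma\zeta,st,i)\in\cE$. Moreover,
\[
Y'-Y=2^{-J}(V_{\sigma\zeta}-P)=\ell\,(\hat\xi',\hat g'),\qquad\ell=3M^{j+1}2^{-J},
\]
where $(\hat\xi',\hat g')$ satisfies \eqref{approx} for the word $\sigma\zeta$. The point $Y'$ competes in the definition of $W(x)$, and $|\hat\xi'|\leq2$. Therefore
\[
0\leq\ell\,\hat g'+\tau(k+J+1)-\ell\,p\cdot\hat\xi'+g_k^2\ell^2 .
\]
Dividing by $\ell$ and using \eqref{Jtau}, we obtain $p\cdot\hat\xi'\leq\kappa g_j+2g_0/M$, and hence
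\begin{equation}\label{across}
p\cdot\xi_{\sigma\zeta}\leq\kappa g_j+\vartheta\qquad\text{for every }\zeta\in\Sigma .
\end{equation}

Let $q$ be the projection of $p$ onto $\xi_\sigma^\perp$, and choose $\zeta\in\Sigma$ with $q\cdot I_\sigma\zeta\geq c|q|$. By \eqref{children}, \eqref{along2} and \eqref{across},
\[
c^2K|q|\leq\kappa\,p\cdot\xi_{\sigma\zeta}-p\cdot\xi_\sigma\leq(\kappa^2-1)g_j+(1+\kappa)\vartheta .
\]
Here $\kappa^2-1=c^2K^2$ and $1+\kappa\leq3K$. Thus $|q|\leq Kg_j+3\vartheta/c^2$, and by \eqref{along2} we have $|p|\leq\sqrt{1+K^2}\,g_j+4\vartheta/c^2$. Inserting the definition of $\vartheta$, we find that
\begin{equation}\label{size}
|p|\leq\frac{1+12/(c^2M)}{1-4/(c^2M)}\,\sqrt{1+K^2}\;g_j .
\end{equation}
This also holds when $j=k$, since $|p|\leq g_k$.

Finally, $d_e=\ell_e\hat\xi$, so \eqref{along} and \eqref{size} give
\[
\frac{p\cdot d_e}{|p|\,|d_e|}\geq\frac{1-3/M}{1+1/M}\cdot\frac{1-4/(c^2M)}{1+12/(c^2M)}\cdot\frac1{\sqrt{1+K^2}} .
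\]
The right-hand side is at least $N^{-1/2}$ once $M$ is large in terms of $c$ and $N/(1+K^2)$. This proves \eqref{cone} and Proposition \ref{super}.\qed

\subsection{From the supersolution to solutions}

The following lemma isolates the condition on the parameters that we need.

\begin{lemma}\label{final}
Suppose that $c$ and $K$ can be chosen so that $\Gamma^2<\kappa^n$. Then the conclusions of Theorems \ref{MAIN}\,\textup{(b)} and \ref{PDE}\,\textup{(b)} hold in dimension $n$ for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
Take $g_0=\eta/4$. By (ii), the difference set $L-L$ is covered by at most $400^2\,\Gamma^{2k}$ balls of radius $6/g_k$. Hence
\[
|L-L|\leq400^2\,|B_{6/g_0}|\,\big(\Gamma^2\kappa^{-n}\big)^k<|B_\eta|
\]
for large $k$. Fix such a $k$ and a point $z\in B_\eta\setminus(L-L)$. Then $L$ and $L+z$ are disjoint. Define the Lipschitz functions
\[
w=\min\{W,1\},\qquad v=1-w(\cdot-z).
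\]
Since $w=1$ outside $L$ and $v=0$ outside $L+z$, we have $0\leq v\leq w\leq1$. Also $w(0)\leq\eta$ and $v(z)\geq1-\eta$. It is therefore enough to show that the solutions we construct lie between $v$ and $w$.

\emph{The dynamic programming principle.} For $x\in L\cap B_2$, let $e=e(x)$ and $p=DQ_e(x)$. By \eqref{cone} and Lemma \ref{angle}, there is a matrix $A_0(x)$, Borel in $x$ and with eigenvalues $\Lambda,\lambda,\dots,\lambda$, such that $A_0(x)p$ is parallel to $d_e$. On $B_1$ we put $A=A_0$ in $L$ and $A=A_0(\cdot-z)$ in $L+z$. Elsewhere $A$ is a fixed matrix with the same eigenvalues.

Let $x\in L\cap B_1$, and let $x+h$ maximize $Q_e$ over $\overline{E_x}$. Then
\[
\sup_{E_x}Q_e+\inf_{E_x}Q_e\leq Q_e(x+h)+Q_e(x-h)=2Q_e(x)+\langle D^2Q_e\,h,h\rangle .
\]
There are finitely many $Q_e$, and $|p|\geq g_0/2$. Hence $h/\eps\to A(x)p/\langle A(x)p,p\rangle^{1/2}$ as $\eps\to0$, uniformly in $x$. The limit is parallel to $d_e$ and has length at least $\sqrt\lambda$. So $\langle D^2Q_e\,h,h\rangle\leq-c_1\eps^2$ for small $\eps$, with $c_1>0$ independent of $x$. The mean value of $Q_e$ over $E_x$ is at most $Q_e(x)+C\eps^2$. By \eqref{touch} we conclude that, for all small $\eps$ and $\beta$,
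\begin{equation}\label{strict}
Tw\leq w-\frac{c_1}{4}\eps^2\ \text{ in }L\cap B_1,\qquad Tv\geq v+\frac{c_1}{4}\eps^2\ \text{ in }(L+z)\cap B_1 .
\end{equation}
The second inequality is the same computation at the point $x-z\in L\cap B_2$.

Let $F=v$, and let $u:\R^n\to[0,1]$ be a solution in $B_1$ with $u=F$ outside $B_1$. The inequality $u>w$ can hold only in $L\cap B_1$. There, by \eqref{strict}, $u-w\leq\sup(u-w)-c_1\eps^2/4$. Thus $u\leq w$, and in the same way $u\geq v$.

To see that such a solution exists, extend $T$ to all bounded functions by using the upper integral. It is then a monotone map of the complete lattice of all functions $\R^n\to[0,1]$ that equal $F$ outside $B_1$, so it has a fixed point by the Knaster--Tarski theorem. For any bounded function, the supremum and the infimum over an open ellipsoid are semicontinuous with respect to the ellipsoid, and the upper integral is continuous. The fixed point is therefore Borel.

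\emph{The class $\cS(N)$.} First, $w\in\overline\cS(N)$ in $B_2$. Indeed, let $\phi$ touch $w$ from below at $x$ with $D\phi(x)\neq0$. Then $x$ is not a maximum point of $w$, so $x\in L$, and $\phi$ touches $Q_{e(x)}$ from below at $x$. By (iii), the matrix $a=d_{e(x)}\otimes d_{e(x)}$ has the required properties. By translation, $-v\in\overline\cS(N)$ in $B_1$.

Choose $m>n$ so large that $(n+m-2)/(m-1)\leq N$. Let $u$ minimize $\int_{B_1}|Du|^m$ among the functions in $W^{1,m}(B_1)$ with $v\leq u\leq w$. It is continuous, because $m>n$. Suppose that $\phi$ touches $u$ from below at $x$, with $p=D\phi(x)\neq0$. If $u(x)=w(x)$, then $\phi$ also touches $w$ from below, and we are done. In the open set $\{u<w\}$, the function $u$ is a weak supersolution of the $m$-Laplace equation, and hence a viscosity supersolution \cite{JLM}. There $\trace\{aD^2\phi(x)\}\leq0$ for
\[
a=I+(m-2)\,\frac{p\otimes p}{|p|^2},
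\]
and this matrix satisfies \eqref{effective} by the choice of $m$. Thus $u\in\overline\cS(N)$, and symmetrically $-u\in\overline\cS(N)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MAIN}\,\textup{(b)} and \ref{PDE}\,\textup{(b)}]
Since $N>3$, we can choose $K$ with $2<K^2<N-1$. As $c\to0$,
\[
(1-c^2)^2(1+c^2K^2)=1+(K^2-2)c^2+O(c^4).
\]
So we can fix $c$ with $(1-c^2)^{-1}<\kappa$. The numbers $M$ and $\kappa$ do not depend on $n$. By Lemma \ref{net},
\[
\limsup_{n\to\infty}\Gamma^{2/n}\leq(1-c^2)^{-1}<\kappa ,
\]
and Lemma \ref{final} applies for all large $n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Failure of the weak Harnack inequality}

If $N<2$ and $0<\alpha<2-N$, then $-|x-y|^\alpha$ is a strict subsolution away from $y$. Comparison with it shows that nonnegative supersolutions already satisfy Harnack's inequality, as for the infinity Laplacian. Above $N=2$ they need not even satisfy a measure estimate.

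\begin{proposition}
Let $N>2$. For all sufficiently large $n$ and every $\eta\in(0,1)$, there is $w\in\overline\cS(N)$ in $B_2$ with $0\leq w\leq1$, $w(0)\leq\eta$ and $|\{w<1\}|\leq\eta$.
\end{proposition}

\begin{proof}
Choose $K$ with $1<K^2<N-1$, and then $c$ with $(1-c^2)(1+c^2K^2)>1$. By Lemma \ref{net}, $\Gamma<\kappa^n$ for large $n$. Take $g_0=\eta/4$ and $w=\min\{W,1\}$. We saw in the proof of Lemma \ref{final} that (iii) implies $w\in\overline\cS(N)$. By (ii), $|L|\leq400\,|B_{3/g_0}|\,(\Gamma\kappa^{-n})^k$, which tends to $0$ as $k\to\infty$.
\end{proof}

Thus for $2<N<3$ and large $n$, Harnack's inequality holds in $\cS(N)$, while the weak Harnack inequality fails in $\overline\cS(N)$ for every positive exponent.

\subsection{Counterexamples in low dimensions}\label{sec:low}

Fix $n\geq3$, take $c=1/2$, and let $1+K^2=N/2$ with $N\geq4$. Then $M$ is an absolute constant and $D$ depends only on $n$, so
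\[
\Gamma^2\kappa^{-n}=C(n)\,\kappa^{5/2-n}\longrightarrow0\qquad\text{as }N\to\infty .
\]
By Lemma \ref{final}, the conclusions of Theorems \ref{MAIN}\,(b) and \ref{PDE}\,(b) hold in every dimension $n\geq3$ once the distortion is large enough. The argument gives no counterexample in the plane.

\subsection{Vanishing noise}

For $\beta\geq\beta_0>0$, solutions to \eqref{DPP} satisfy the Pucci-type inequalities of \cite[Theorem 1.2]{ABP1}. That theorem gives \eqref{holder} for any distortion, with constants depending only on $n$, $\Lambda/\lambda$ and $\beta_0$. Together with Theorem \ref{MAIN}\,(a), it shows that below the threshold \eqref{holder} holds uniformly for all $\beta\in[0,1]$, with constants depending only on $n$ and $\Lambda/\lambda$. By Theorem \ref{MAIN}\,(b), above the threshold and in high dimensions the constants of \cite{ABP1} must degenerate as $\beta\to0$.

The continuous analogue of a game with noise is the anisotropic normalized $p$-Laplace equation
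\[
\trace\{A(x)D^2u\}+(p-2)\,\frac{\langle D^2u\,A(x)Du,A(x)Du\rangle}{\langle A(x)Du,Du\rangle}=0,\qquad p\geq2 .
\]
By Lemma \ref{angle}, its effective dimension is at most
\[
\frac1{p-1}\Big(\frac{n\Lambda}{\lambda}+(p-2)\,\frac{(\Lambda+\lambda)^2}{4\Lambda\lambda}\Big).
\]
So if $\Lambda/\lambda<5+2\sqrt6$, Theorem \ref{PDE}\,(a) gives Harnack and H\"older estimates for measurable $A$ that are independent of both $n$ and $p$, provided that $p/n$ is large enough in terms of the distortion.

\end{document}
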